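# Pseudodeformation rings with arbitrary residual multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang-Erickson presented the mod $p$ pseudodeformation ring of a multiplicity-free residual representation in terms of $A_\infty$-products. We give a presentation for arbitrary multiplicities, over the Witt vectors, for every prime. His proof identifies the pseudodeformation ring with a ring of invariants. We show that this identification fails for a suitable finite group whenever a constituent is repeated. We also show that it holds whenever the framed deformation ring has the expected dimension. Consequently the pseudodeformation rings of $p$-adic local Galois groups are reduced and $p$-torsion free, with normal components.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, let $W=W(k)$, and let $G$ be a profinite group. Let
$$\bar\rho=\rho_1^{\oplus m_1}\oplus\dots\oplus\rho_r^{\oplus m_r}:G\to \mathrm{GL}_d(k),\qquad m_i\ge1,$$
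where the $\rho_i$ are continuous, absolutely irreducible and pairwise non-isomorphic, of dimensions $d_i$. Put
$$H^n_{ij}=H^n(G,\mathrm{Hom}(\rho_j,\rho_i)),\qquad h^n=\dim H^n(G,\mathrm{ad}\,\bar\rho)=\sum m_im_j\dim H^n_{ij}.$$
We assume $h^1<\infty$.

Pseudorepresentations are determinants in the sense of Chenevier [Ch]. Let $D=\det\circ\bar\rho$. Let $R_D$ be its universal deformation ring over $W$, and $R^\square$ the framed deformation ring of $\bar\rho$.

Suppose $G$ satisfies Mazur's condition $\Phi_p$. Over $R_D/\mathfrak m^n$, the representations into $\mathrm{GL}_d$ that induce the universal determinant form an affine scheme $\operatorname{Spec}B_n$ of finite type [WE1, §3]. There are comparison maps
$$\psi:R_D\to\varprojlim B_n^{\mathrm{GL}_d},\qquad \bar\psi:R_D/p\to\varprojlim (B_n/p)^{\mathrm{GL}_d}.$$

### Previously known results

* When all $m_i=1$, Wang-Erickson [WE2, Thm. 3.3.1] presents $R_D/p$ using $A_\infty$-products, refining Bellaïche [Be].
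* When all $m_i=1$, the map $\psi$ is an isomorphism [BC, WE1]. In general it is an adequate homeomorphism [WE1, Thm. 2.20]. Luo [Lu] showed by computer that it is not injective for $p=d=2$ and a group of order $32$.
* For the Galois group of a $p$-adic field, Böckle–Juschka [BJ] proved that $R_D/p$ is equidimensional. Böckle–Iyengar–Paškūnas [BIP] determined the structure of $R^\square$ and deduced that the generic fibre of $R_D$ is normal. When a constituent is repeated, an adequate homeomorphism gives no control of the $p$-torsion of $R_D$.

### New results

Let $Q$ be the quiver on $\{1,\dots,r\}$ with $\dim H^1_{ij}$ arrows from $j$ to $i$. Let $\nu$ be its number of arrows and $|m|=\sum m_i$. Let $P$ be the completion of the path algebra $WQ$ at the ideal $\mathfrak r$ generated by $p$ and the arrows. Paths from $j$ to $i$ lie in $e_iPe_j$.

Assign to each arrow $x:j\to i$ a generic $m_i\times m_j$ matrix $X(x)$. Let $S=\bigoplus S_a$ be the polynomial ring over $W$ in all their entries, and put $\hat S=\prod S_a$. Extend $X$ to $P$ as a continuous homomorphism. For $y\in e_iPe_i$, define $\sigma_n(y)$ by
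$$\det(1+tX(y))=\sum\sigma_n(y)t^n.$$
Put $\mathbf G=\prod\mathrm{GL}_{m_i}$, $Z=S^{\mathbf G}$ and $\hat Z=\prod Z_a$.

**Theorem A.** *There are explicit series $f\in e_iPe_j$, one for each element of a basis of $H^2_{ij}$, such that*
$$R_D\;\cong\;\hat Z\big/\big(\sigma_{p^s}(fw)\big).$$
*Here $f$ runs over these series, $w$ over the paths from $i$ to $j$ of length less than $(\nu+2)|m|^4$, and $1\le p^s\le\min(m_i,m_j)$. Modulo $p$, the series $f$ are dual to the $A_\infty$-products $(H^1)^{\otimes n}\to H^2$.*

If all $m_i=1$, only traces occur and paths without repeated vertices suffice. Reducing that case modulo $p$ recovers Wang-Erickson's presentation.

**Theorem B.** *Suppose that $G$ satisfies $\Phi_p$, that $h^2<\infty$, and that*
$$\dim R^\square/p=d^2-h^0+h^1-h^2.$$
*Then $\psi$ and $\bar\psi$ are isomorphisms, $R_D\to R^\square$ is injective, and $R_D$ is flat over $W$.*

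**Corollary C.** *Let $G$ be the absolute Galois group of a finite extension $K/\mathbb Q_p$, with $p$ and $\bar\rho$ arbitrary. Let $\mu=\mu_{p^\infty}(K)$. The determinant and local reciprocity make $R_D$ a $W[\mu]$-algebra. Then:*

1. *$\psi$ and $\bar\psi$ are isomorphisms.*
2. *$R_D$ is reduced and flat over $W[\mu]$.*
3. *$R_D\otimes_{W[\mu]}k$ is a normal domain. So is $R_D\otimes_{W[\mu],\chi}\mathcal O$ for every character $\chi:\mu\to\mathcal O^\times$, where $\mathcal O=W[\zeta_{|\mu|}]$.*

**Theorem D.** *Let $\Gamma$ be a finite group and $\bar\rho$ a representation of $\Gamma$ as above, with some $m_i\ge2$. There is a surjection of finite groups $G\to\Gamma$, with kernel a $p$-group, for which the inflation of $\bar\rho$ has these properties:*

1. *Each of $\psi$ and $\bar\psi$ is neither injective nor surjective.*
2. *Some deformation of $D$ to a finite local $k$-algebra $A$ is not induced by a representation $G\to\mathrm{GL}_d(B)$ for any commutative ring $B\supset A$.*

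Thus multiplicity-freeness is exactly the condition on $\bar\rho$ that makes $\psi$ an isomorphism for every $G$. Taking $\Gamma=1$ gives a finite $p$-group with these properties for every $p$ and every $d\ge2$. In particular, the analogue of Procesi's characteristic zero embedding theorem [Pr] fails even when $p>d$.

## 2. Results used

### Determinants

Write $\sigma_n$ also for the characteristic polynomial coefficients of any determinant. Let $\mathcal A$ be a $W$-algebra.

**(D1)** The $d$-dimensional determinants of $\mathcal A$ are represented by a ring $\mathrm{Det}(\mathcal A)$. It is generated by the $\sigma_n$ of words in generators of $\mathcal A$, and it has finite type if $\mathcal A$ does. For free $\mathcal A$ it embeds in a polynomial ring over $W$, by Vaccarino's theorem [Ch, 1.6, 1.14, 1.15, 2.38].

**(D2)** We have $\sigma_n(xy)=\sigma_n(yx)$. By Amitsur's formula, $\sigma_n(\sum x_l)-\sum\sigma_n(x_l)$ is an integer polynomial without constant term in the $\sigma_{n'}$, $1\le n'<n$, of nonempty words in the $x_l$. The set
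$$\{x:\sigma_n(xy)=0\text{ for all }n\ge1\text{ and }y\in\mathcal A\}$$
is the largest two-sided ideal modulo which the determinant descends [Ch, 1.12, 1.19].

**(D3)** Over an algebraically closed field, every determinant comes from a unique semisimple representation [Ch, 2.12].

**(D4)** Suppose $\mathcal A$ is finitely generated and $\bar\rho$ is a sum of absolutely irreducible representations of $\mathcal A$ over $k$. Any deformation of $\det\circ\bar\rho$ to a finite local ring factors through a finite quotient $E$ of $\mathcal A$ with $E/\operatorname{rad}E=\bar\rho(\mathcal A)$. One takes the image in the Cayley–Hamilton quotient; see [Ch, 2.10, 2.12] and [WE1, Prop. 2.13]. The same holds for continuous determinants of $G$, since these factor through finite quotients of $G$ [Ch, §2.30].

### Quiver invariants

The following hold for every finite quiver and dimension vector.

**(Q1)** $Z$ is generated by the $\sigma_n$ of cycles, and $(S/p^j)^{\mathbf G}=Z/p^j$.

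Donkin [Do] proves generation over a field. By induction on $j$, the subring generated by the $\sigma_n$ of cycles surjects onto $(S/p^j)^{\mathbf G}$. Passing to the limit in each degree gives the statement.

**(Q2)** Each multihomogeneous component of $S/p$ has a good filtration [DM, Prop. 4.1]. Modules with a good filtration, and tensor products of two such modules, have no higher $\mathbf G$-cohomology [Ja, II.4.13].

**(Q3)** $Z$ is generated in degrees at most $(\nu+1)|m|^4$. This is the bound of Derksen–Makam [DM, §1.3], lifted to $W$ by (Q1) and Nakayama's lemma.

## 3. The completed group algebra over $W$

We use the Kuranishi method, allowing a curvature term. For the equal characteristic case, compare [La] and [WE2].

Let $B$ be a $W$-algebra with orthogonal idempotents $e_1,\dots,e_r$ of sum $1$. Put
$$\mathbb M(B)=\bigoplus_{i,j}M_{d_i\times d_j}(e_iBe_j),\qquad \Sigma=\mathbb M(k^r)=\prod M_{d_i}(k).$$
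Call $B$ a *test algebra* if it is finite and $B/\mathfrak r_B=k^r$, where $\mathfrak r_B$ is its radical.

Let $C^n_{ij}$ be the space of locally constant maps $G^n\to M_{d_i\times d_j}(k)$, with the Hochschild differential $\partial$. For $n=1,2$, choose decompositions
$$C^n_{ij}=\mathsf B^n_{ij}\oplus H^n_{ij}\oplus\mathsf L^n_{ij},$$
where $\mathsf B^n$ is the space of coboundaries and $\mathsf B^n\oplus H^n$ that of cocycles. Thus $\partial:\mathsf L^1\to\mathsf B^2$ is bijective. Choose bases of the summands, and lift the basis cochains $\phi$ to $W$-valued cochains $\tilde\phi$ by Teichmüller lifts of entries. The arrows $x_\phi$ of $Q$ are indexed by the basis of $H^1$.

For a finite $W$-module $N$, every locally constant map $G^n\to M_{d_i\times d_j}(N)$ is uniquely a finite sum $\sum\tilde\phi\,n_\phi$ with $n_\phi\in N$. This follows by induction on the length of $N$. We call the $n_\phi$ its *coordinates*.

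Let $\tilde\rho$ be the entrywise Teichmüller lift of $(\rho_i)_i:G\to\Sigma$. For a locally constant map $\xi:G\to\mathbb M(\mathfrak r_B)$, put $\theta=\tilde\rho+\xi$ and
$$\Omega(\xi)(g,g')=\theta(g)\theta(g')-\theta(gg').$$

**Lemma 3.1.** *Let $B$ be a test algebra. Prescribe $H^1_{ij}$-coordinates in $e_i\mathfrak r_Be_j$. There is a unique $\xi$ with these coordinates such that the $\mathsf B^1$-coordinates of $\xi$ and the $\mathsf B^2$-coordinates of $\Omega(\xi)$ vanish.*

*Proof.* The map $\Omega(\xi)$ takes values in $\mathbb M(\mathfrak r_B)$. If $\eta$ takes values in $\mathbb M(\mathfrak r_B^n)$, then
$$\Omega(\xi+\eta)\equiv\Omega(\xi)+\partial\eta\pmod{\mathfrak r_B^{n+1}}.$$
Since $\partial:\mathsf L^1\to\mathsf B^2$ is bijective, the $\mathsf L^1$-coordinates can be solved for, uniquely, modulo successive powers of $\mathfrak r_B$. ∎

Apply the lemma to the algebras $P/\mathfrak r^n$ with coordinates $x_\phi$, and pass to the limit to get $\xi^u$. **The series $f\in e_i\mathfrak re_j$ are the $H^2_{ij}$-coordinates of $\Omega(\xi^u)$.** Let $I\subset P$ be the closed ideal they generate.

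Modulo $p$ we have $\Omega(\xi)=\partial\xi+\xi\cup\xi$. Let $h:C^2\to\mathsf L^1$ be projection to $\mathsf B^2$ followed by $\partial^{-1}$. The parts of path length $n$, modulo $p$, are
$$\xi_1=\sum\phi\,x_\phi,\qquad \xi_n=-h\sum_{s=1}^{n-1}\xi_s\cup\xi_{n-s}\quad(n\ge2),\qquad f_n=\mathrm{pr}_{H^2}\sum_{s=1}^{n-1}\xi_s\cup\xi_{n-s}.$$
Up to sign conventions, these are Merkulov's formulas for the $A_\infty$-products, as used in [WE2]. In particular $I\subset pP+\mathfrak r^2$.

**Proposition 3.2.**

1. *The map $\tilde\rho+\xi^u$ induces surjective homomorphisms $W[G]\to\mathbb M(P/(I+\mathfrak r^n))$.*
2. *Every continuous finite quotient $W[G]\to E$ with $E/\operatorname{rad}E=\Sigma$ factors through one of them.*

*Proof.* (1) Associativity gives
$$\theta(g)\Omega(g',g'')-\Omega(gg',g'')+\Omega(g,g'g'')-\Omega(g,g')\theta(g'')=0.$$
So if $\Omega$ vanishes modulo $I+\mathfrak r^n$, it is a cocycle modulo $I+\mathfrak r^{n+1}$. Its $\mathsf B^2$- and $H^2$-coordinates vanish, so this cocycle is zero. By induction $\theta$ is multiplicative. Also $\theta(1)$ is an invertible idempotent, so $\theta(1)=1$.

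Surjectivity can be checked modulo $pP+\mathfrak r^2$. There the target is a square-zero extension of $\Sigma$ by a semisimple bimodule. Suppose the image were proper. After passing to a suitable simple quotient of this bimodule, the image would be the graph of a derivation $\Sigma\to M_{d_i\times d_j}(k)$ whose pullback to $G$ is a nonzero element of $H^1_{ij}$. This is impossible, since derivations of $\Sigma$ are inner.

(2) Lifting matrix units gives $E=\mathbb M(B)$ for a test algebra $B$. Write $G\to E^\times$ as $\tilde\rho+\xi$. Conjugation by $1+\gamma$, with $\gamma\in\mathbb M(\mathfrak r_B^n)$, changes $\xi$ by $\pm\partial\gamma$ modulo $\mathfrak r_B^{n+1}$. So we may assume that the $\mathsf B^1$-coordinates of $\xi$ vanish.

The $H^1$-coordinates of $\xi$ define a map $P\to B$. Since $\Omega(\xi)=0$, uniqueness in Lemma 3.1 shows that this map sends $\xi^u$ to $\xi$. It therefore kills $I$. ∎

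## 4. Proof of Theorem A

Put $\mathcal A=\mathbb M(WQ)$, with matrix units $E^i_{st}$. We identify $e_iWQe_j$ with $E^i_{11}\mathcal AE^j_{11}$. The generic matrices give a homomorphism $\mathcal A\to M_d(S)$ whose reduction at the origin modulo $p$ is $\bar\rho$.

**Proposition 4.1.** *The deformation ring $R_{\mathcal A}$ of the determinant $\det\circ\bar\rho$ of $\mathcal A$ is $\hat Z$.*

*Proof.* By (D1) and (Q1), the generic representation gives a surjection $\mathrm{Det}(\mathcal A)\to Z$. Let $\mathfrak m$ be the maximal ideal of $\mathrm{Det}(\mathcal A)$ given by $\bar\rho$, and let $\mathfrak q\subset\mathfrak m$ be prime.

By (D3), a geometric point over $\mathfrak q$ comes from a representation of $\mathcal A$. This is a representation of $Q$ with some dimension vector $m'$. The characteristic polynomial of $E^i_{11}$ modulo $\mathfrak q$ is $(t-1)^{m_i'}t^{d-m_i'}$. Reduction modulo $\mathfrak m$ gives $m'=m$. So $\mathfrak q$ contains the kernel of $\mathrm{Det}(\mathcal A)\to Z$.

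Hence $R_{\mathcal A}\to\hat Z$ is surjective with nilpotent kernel. It remains to prove that $R_{\mathcal A}$ is reduced.

Choose a surjection $F\to\mathcal A$ from a finitely generated free $W$-algebra. Let $\mathfrak k_F$ and $\mathfrak k$ be the kernels of $\bar\rho$ on $F$ and $\mathcal A$. The map $F/\mathfrak k_F^n\to\mathcal A/\mathfrak k^n$ is a surjection of finite rings with nilpotent kernel. We can lift the matrix units, and then lift each arrow to the appropriate corner. So $\mathcal A\to\mathcal A/\mathfrak k^n$ lifts to a homomorphism $s_n:\mathcal A\to F/\mathfrak k_F^n$. There are finitely many lifts for each $n$, so the $s_n$ can be chosen compatibly.

By (D4), composition with $s_n$, for large $n$, turns deformations on $F$ into deformations on $\mathcal A$. This is left inverse to inflation, so $R_{\mathcal A}$ embeds in $R_F$. By (D1), $R_F$ is a completion of a reduced $W$-algebra of finite type. It is reduced by excellence. ∎

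By (D4) and Proposition 3.2, continuous deformations of $D$ on $G$ are the same as deformations on $\mathcal A$ whose continuous extension to $\mathbb M(P)$ descends modulo $I$. By (D2), including cyclic invariance, we obtain
$$R_D=\hat Z/J,\qquad J=\big(\sigma_n(fy):\ n\ge1,\ f\in e_iPe_j\text{ a relation},\ y\in e_jPe_i\big).\tag{1}$$

We now reduce the set of generators. Let $\mathcal W$ be any finite set of paths such that every $X(w)$ is a $Z$-linear combination of the $X(w')$ with $w'\in\mathcal W$ having the same endpoints as $w$.

**Lemma 4.2.** *$J$ is generated by the $\sigma_{p^s}(fw)$ with $w\in\mathcal W$.*

*Proof.* Let $J'$ be the ideal they generate. Fix $f$, and let $\mathcal M$ be the $\hat Z$-span of the square matrices $X(fw)$, for $w\in\mathcal W$ from $i$ to $j$. This module is closed, so it contains all $X(fy)$. It is therefore closed under multiplication.

We prove by induction on $n\ge1$ that $\sigma_n(\mathcal M)\subset J'$. If $n$ is a power of $p$, this follows from Amitsur's formula and homogeneity. Otherwise write $n=p^sl$ with $l>1$ prime to $p$. There is a universal identity
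$$\sigma_{p^s}(Y^l)=\pm l\,\sigma_n(Y)+\big(\text{an integer polynomial without constant term in }\sigma_1(Y),\dots,\sigma_{n-1}(Y)\big).$$
The coefficient $\pm l$ follows from Newton's identities modulo decomposable symmetric functions. Since $Y^l\in\mathcal M$ and $l$ is a unit, the induction step follows. ∎

The paths of length less than $\beta=(\nu+2)|m|^4$ form such a set $\mathcal W$. To see this, take a path $w$ and add to $Q$ an arrow $z$ closing it up. By (Q1) and (Q3), $\operatorname{tr}X(wz)$ is a polynomial in coefficients $\sigma_n(\text{cycle})$ of degree at most $\beta$. Taking the part linear in $z$ gives
$$\operatorname{tr}X(wz)=\sum c_{w'}\operatorname{tr}X(w'z),\qquad c_{w'}\in Z,\quad |w'|<\beta.$$
Since $X(z)$ is generic, $X(w)=\sum c_{w'}X(w')$.

Finally, $X(f)X(w)$ is the product of an $m_i\times m_j$ matrix and an $m_j\times m_i$ matrix. So $\sigma_n(fw)=0$ for $n>\min(m_i,m_j)$. This proves Theorem A. ∎

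If all $m_i=1$, cycles act by scalars, so the paths without repeated vertices also form a set $\mathcal W$.

**Tangent spaces.** Put $\bar Z=Z/p$. By Theorem A, the tangent space of $R_D/p$ is the annihilator of the relations in $(\bar Z_+/\bar Z_+^2)^*$.

For example, let $p$ be odd and $\bar\rho=\rho_1^{\oplus2}$. Put $H^n=H^n(G,\mathrm{ad}\,\rho_1)$ and $U=(H^1)^*$, and let $\mathsf m_n:(H^1)^{\otimes n}\to H^2$ be the products dual to the $f_n$. The first fundamental theorem for $\mathrm{SO}_3$ [DP] gives
$$\bar Z_+/\bar Z_+^2=U\oplus\mathrm{Sym}^2U\oplus{\textstyle\bigwedge^3}U,$$
spanned by traces of words of lengths $1$, $2$ and $3$. The tangent space is therefore
$$H^1\oplus\{(s,\alpha):\ \mathsf m_2(s)+\mathsf m_3(\alpha)=0,\ (\mathsf m_2\otimes1)(\alpha)=0\},$$
where $s\in(H^1)^{\otimes2}$ is symmetric and $\alpha\in(H^1)^{\otimes3}$ is alternating.

## 5. Proofs of Theorem B and Corollary C

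The use of good filtrations here is inspired by Fargues–Scholze [FS, Ch. VIII], who prove a comparison theorem for $\ell$-adic Langlands parameters with $\ell\ne p$.

Let $\mathfrak n$ be the maximal ideal of $\hat S$. Let $\mathcal S$ be the quotient of $\hat S$ by the entries of all the $X(f)$. It carries a representation $\rho_{\mathcal S}$ of $G$ lifting $\bar\rho$.

**Lemma 5.1.** *$R^\square\cong\mathcal S[[t_1,\dots,t_{d^2-h^0}]]$, and the universal lift is conjugate to $\rho_{\mathcal S}$.*

*Proof.* By Proposition 3.2, a lift of $\bar\rho$ to a finite local ring $A$ is a continuous homomorphism $\mathbb M(P/I)\to M_d(A)$ lifting $\bar\rho$. Conjugation by some $g\equiv1\pmod{\mathfrak m_A}$ makes the matrix units standard, and $g$ is unique up to their centralizer $\mathbf G$. Lifts with standard matrix units are the $A$-points of $\mathcal S$. Now choose a formal section of $\mathrm{GL}_d\to\mathrm{GL}_d/\mathbf G$. ∎

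The ring $\hat S$ has $h^1$ variables, and $\mathcal S$ is defined by $h^2$ equations. The hypothesis of Theorem B thus says that these equations, together with $p$, form a regular sequence. In particular $\mathcal S$ is flat over $W$.

Let $M$ be a finite $\hat S$-module with compatible rational $\mathbf G$-actions on the quotients $M/\mathfrak n^NM$. Put
$$\mathrm H^a(M)=\varprojlim_N H^a(\mathbf G,M/\mathfrak n^NM),\qquad M^{\mathbf G}=\mathrm H^0(M).$$
The groups in the limit are finite [Ja, II.4.10]. By the Artin–Rees lemma, short exact sequences give long exact sequences.

**Proposition 5.2.** *Under the hypothesis of Theorem B, $\mathcal S^{\mathbf G}=R_D$ and $(\mathcal S/p)^{\mathbf G}=R_D/p$. The higher cohomology of $\mathcal S$ and $\mathcal S/p$ vanishes.*

*Proof.* We argue over $W$; the same proof works with everything reduced modulo $p$.

*The resolution.* For each relation $f\in e_iPe_j$, introduce a new arrow $j\to i$ and a generic matrix $Y_f$. Let $T=\bigoplus T_e$ be the polynomial ring in the entries of the $Y_f$. Map $T\to\hat S$ by $Y_f\mapsto X(f)$. This map is equivariant and sends $T_e$ into $\mathfrak n^e$.

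For a nonnegatively graded $T$-module $L$, set
$$\Phi_N(L)=(\hat S\otimes_TL)\Big/\sum_e\mathfrak n^{N-e}L_e,$$
with $\mathfrak n^j=\hat S$ for $j\le0$. Apply this additive functor to the bar resolution $T\otimes T_+^{\otimes\bullet}$ of $W=T/T_+$. We obtain a bounded complex $K^N$ of finite $\mathbf G$-modules:
$$K^N_n=\bigoplus_{e_1,\dots,e_n\ge1}\big(\hat S/\mathfrak n^{N-e_1-\dots-e_n}\big)\otimes T_{e_1}\otimes\dots\otimes T_{e_n}.$$
Note that $\hat S/\mathfrak n^N=\bigoplus_{a<N}S_a/p^{N-a}$. Applying (Q2) to $Q$ with $n$ copies of each new arrow, we see that every $K^N_n$ is $\mathbf G$-acyclic. Also $H_0(K^N)=\mathcal S/\mathfrak n^N$.

*Its homology.* The bar and Koszul resolutions of $W$ are homotopy equivalent as complexes of graded $T$-modules. So $H_b(K^N)$ can be computed, compatibly in $N$, from $\Phi_N$ of the Koszul resolution. In particular it vanishes for $b>h^2$.

The inverse limit of the latter complexes is the Koszul complex of a regular sequence in $\hat S$. All terms at each level are finite, so $\varprojlim H_b(K^N)=0$ for $b>0$. An inverse system of finite groups with zero limit is pro-zero: each term receives the zero map from some later term.

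*Taking invariants.* The kernel of $K^N\to\mathcal S/\mathfrak n^N$ thus has pro-zero homology, concentrated in the fixed range $1\le b\le h^2$. By the hypercohomology spectral sequence, its $\mathbf G$-hypercohomology is pro-zero. As the terms of $K^N$ are acyclic,
$$\mathrm H^a(\mathcal S)=\varprojlim_N H_{-a}\big((K^N)^{\mathbf G}\big).$$
This vanishes for $a>0$. For $a=0$, (Q1) and exactness of limits of finite groups give
$$\mathcal S^{\mathbf G}=\operatorname{coker}\Big(\prod_{a\ge0,\ e\ge1}(S_a\otimes T_e)^{\mathbf G}\longrightarrow\hat Z\Big).$$
By (Q1), each factor is spanned by products of $\sigma_n$ of cycles, at least one of which passes through a new arrow. The image is therefore the ideal generated by the $\sigma_n(fw)$. By Lemma 4.2 this is $J$, and (1) completes the proof. ∎

*Proof of Theorem B.* We have $R_D=\mathcal S^{\mathbf G}\subset\mathcal S\subset R^\square$, which gives injectivity and flatness.

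Evaluation at $\rho_{\mathcal S}$ defines a map $\varprojlim B_n^{\mathrm{GL}_d}\to\mathcal S^{\mathbf G}$. Its composite with $\psi$ is the isomorphism just proved. So it suffices to show that evaluation is injective.

Let $(\varphi_n)$ be in the kernel. By Lemma 5.1, $\varphi_n$ vanishes in the completed local ring of $B_n$ at $\bar\rho$. Its support is thus a closed $\mathrm{GL}_d$-stable set missing $\bar\rho$. Every $\bar k$-point of $B_n$ has semisimplification $\bar\rho$ by (D3), so its orbit closure contains $\bar\rho$. The support is therefore empty and $\varphi_n=0$. The proof for $\bar\psi$ is the same. ∎

*Proof of Corollary C.* By [BIP, Thms. 1.1, 1.2, Cor. 1.3]:

* $R^\square/p$ has dimension $d^2+d^2[K:\mathbb Q_p]=d^2-h^0+h^1-h^2$;
* $R^\square$ is reduced and flat over $W[\mu]$;
* $R^\square\otimes_{W[\mu]}k$ is a normal domain.

These are stated there after a finite extension of coefficients, and they descend. By Lemma 5.1 the last two statements also hold for $\mathcal S$. Theorem B gives part 1, reducedness and $W$-flatness.

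We claim that $\mathrm H^a(M)=0$ for $a\gg0$ whenever $pM=0$. By the syzygy theorem, $\mathrm{gr}_{\mathfrak n}M$ has a finite equivariant resolution by finite graded free $S/p$-modules. Each of these is filtered by modules $(S/p)\otimes U$ with $U$ finite-dimensional. Each such $U$ has a finite right resolution by modules with good filtrations [FP, §3]. The claim now follows from (Q2).

Suppose $u=|\mu|>1$, and write $k[\mu]=k[\epsilon]/\epsilon^u$ and $\bar{\mathcal S}=\mathcal S/p$. Flatness gives exact sequences
$$0\to\bar{\mathcal S}/\epsilon^{u-1}\xrightarrow{\ \epsilon\ }\bar{\mathcal S}\to\bar{\mathcal S}/\epsilon\to0,\qquad 0\to\bar{\mathcal S}/\epsilon\xrightarrow{\epsilon^{u-1}}\bar{\mathcal S}\to\bar{\mathcal S}/\epsilon^{u-1}\to0.$$
By Proposition 5.2, the higher cohomology of both quotients is $2$-periodic. By the claim, it vanishes. So both sequences stay exact on invariants.

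It follows that the kernel of $\epsilon$ on $R_D/p$ is the image of $\epsilon^{u-1}$, so $R_D/p$ is flat over $k[\mu]$. By the local flatness criterion, $R_D$ is flat over $W[\mu]$. It also follows that
$$R_D\otimes_{W[\mu]}k=(\mathcal S\otimes_{W[\mu]}k)^{\mathbf G}.$$
For $u=1$ both conclusions are already proved.

The right side is a normal domain. Indeed, a fraction $x/y$ of invariants that is integral over it lies in the normal domain $\mathcal S\otimes_{W[\mu]}k$, and is invariant because $y$ is a nonzerodivisor. Finally, $R_D\otimes_\chi\mathcal O$ is a complete local flat $\mathcal O$-algebra whose special fibre is a normal domain. So it is a normal domain (EGA IV, 5.12.7). ∎

## 6. Proof of Theorem D

Notation in this section is independent of §§3–5. The underlying phenomenon is that the ring generated by the minors of a $2\times3$ matrix is not a pure subring in characteristic $p$; see [HJPS]. We prove a quantitative form of this and encode it in group relations.

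### 6.1. Three vectors in the plane

Let $v_i=(x_i,y_i)^t$ for $i=1,2,3$, and let $O=k[x_i,y_i]$. Put
$$a=\det(v_1,v_2),\qquad b=\det(v_1,v_3),\qquad c=\det(v_2,v_3).$$
Then $cv_1=bv_2-av_3$, and $O^{\mathrm{SL}_2}$ is the polynomial ring $A_0=k[a,b,c]$ [DP].

The ideal $\mathfrak p=(a,b,c)O$ is prime, and $O/\mathfrak p$ has projective dimension $2$. Let $q$ be a power of $p$. By flatness of Frobenius, $\mathfrak p^{[q]}=(a^q,b^q,c^q)$ is $\mathfrak p$-primary and $O/\mathfrak p^{[q]}$ has depth $4$ at the origin.

**Lemma 6.1.**

1. *$\mathfrak p^{2q-1}\subset\mathfrak p^{[q]}$.*
2. *There is $s\in O$, homogeneous in each $v_i$ and of even total degree, such that the following holds for all $q=p^2\ell$. The element $s^\ell$ is $\mathrm{SL}_2$-invariant modulo $\mathfrak p^{[q]}$. If $z\in A_0$ and $zs^\ell\in A_0+\mathfrak p^{[q]}$, then $z\in(a,b,c)^\ell A_0$.*

*Proof.* (1) Since $\mathfrak p^{[q]}$ is primary, we may invert $x_1$. Then $\mathfrak p=(a,b)$ and the inclusion is clear.

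(2) Put $n=p^2-1$ and $O'=O/\mathfrak p^{[p^2]}\subset O'_{\mathfrak p}$. By (1), the elements
$$\omega_1=(ab)^n,\qquad\omega_2=(ac)^n,\qquad\omega_3=(bc)^n$$
of $O'$ are killed by $\mathfrak p$. In $O'_{\mathfrak p}$ we may thus multiply them by the invariant ratios $t_{ij}=x_i/x_j=y_i/y_j\in\operatorname{Frac}(O/\mathfrak p)$. The relation $cv_1=bv_2-av_3$ gives $\omega_2=t_{21}^n\omega_1$ and $\omega_3=t_{31}^n\omega_1$. Define
$$s=\omega_1t_{21}t_{31}^{p-1}=\omega_2t_{12}^{n-p}t_{32}^{p-1}=\omega_3t_{13}^{n-p}t_{23}.$$
This element is invariant and multihomogeneous, of total degree $4n$. The three expressions show that it is regular away from the origin. Since the depth at the origin is at least $2$, it lies in $O'$. Lift it to a multihomogeneous $s\in O$. Applying Frobenius, $s^\ell$ is invariant modulo $\mathfrak p^{[q]}$.

Specialize $v_1=(1,0)^t$, $v_2=(x,a)^t$, $v_3=(y,b)^t$. This gives
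$$O/\mathfrak p^{[q]}\to k[x,y,a,b]/(a^q,b^q),\qquad c\mapsto xb-ya,\qquad s^\ell\mapsto(ab)^{q-\ell}x^\ell y^{(p-1)\ell}.$$
Fix $0\le j<\ell$. In the image of any element of $A_0$, the coefficient of $x^{\ell+j}y^{(p-1)\ell}$ is a multiple of $\binom{p\ell+j}{(p-1)\ell}$. By Lucas's theorem this is zero in $k$.

Write $z=\sum z_j(a,b)c^j$. The same coefficient in $zs^\ell$ is $(ab)^{q-\ell}b^jz_j$. Its vanishing gives $z_j\in(a^\ell,b^{\ell-j})$ for all $j<\ell$, as required. ∎

### 6.2. Rank two representations

Indices are taken modulo $3$. Let $H$ be the discrete group generated by $u_i,g_i$ for $i=1,2,3$, with relations
$$u_i^p=1,\qquad u_iu_i'=u_i'u_i,\qquad\text{where }u_i'=g_iu_ig_i^{-1}.$$
Let $H_q$ be its quotient by the relations $(u_iu_j)^q=1$ for $i<j$. Let $C$ and $C_q$ be the coordinate rings over $W$ of $\operatorname{Hom}(H,\mathrm{GL}_2)$ and $\operatorname{Hom}(H_q,\mathrm{GL}_2)$.

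Writing $[x,y]=xy-yx$, define
$$\kappa=\prod_i\det[u_i,u_{i+1}]\,\det[u_i'-u_i,u_{i+1}]\,\det[u_i'+u_i,u_{i+1}],$$
$$\tilde u_i=(\det u_i)^{-\lceil p/2\rceil}u_i,\qquad\delta_{ij}=2-\operatorname{tr}(\tilde u_i\tilde u_j).$$
Let $\mathfrak b\subset C$ be the ideal generated by $p$ and all $\operatorname{tr}\tilde u_i-2$ and $\det\tilde u_i-1$.

**Lemma 6.2.** *$\kappa^M\mathfrak b=0$ for some $M$.*

*Proof.* Work in $C[1/\kappa]$ and drop the index $i$. The matrix $u$ is nonscalar in every residue field, so its centralizer is free with basis $1,u$. Write $u'=\lambda'+\lambda u$. Since $\kappa$ is invertible, so are $\lambda-1$ and $\lambda+1$.

Put $n=u'-u$. Then $gng^{-1}=\lambda n$, so $\operatorname{tr}n=\det n=0$ and $n^2=0$. Also $1,n$ is a basis of the centralizer, and $u=z+yn$ with $y,z$ units. The relation $u^p=1$ reads
$$z^p+pz^{p-1}yn=1.$$
So $p=0$ and $z^p=1$. As $\operatorname{tr}u=2z$ and $\det u=z^2$, we get $\operatorname{tr}\tilde u=2$ and $\det\tilde u=1$, also when $p=2$. Thus $\mathfrak bC[1/\kappa]=0$. ∎

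Fix this $M$, which does not depend on $q$. Let $q=p^2\ell$.

Put $v_i^\perp=(-y_i,x_i)$. Let $N\subset O$ be the subring of polynomials of even degree in each $v_i$. It is a direct summand of $O$ as an $N$-module. Via $n_i=v_iv_i^\perp$, it is the coordinate ring of triples of $2\times2$ matrices with zero trace and determinant. So $n_i\mapsto\tilde u_i-1$ defines a $\mathrm{GL}_2$-equivariant homomorphism
$$\iota:N\to C_q/\mathfrak b.$$
It sends $a^2,b^2,c^2$ to $\delta_{12},\delta_{13},\delta_{23}$.

Over $C_q/\mathfrak b$, the matrix $\gamma=\tilde u_i\tilde u_j$ satisfies
$$(\gamma-1)^2=-\delta_{ij}\gamma,\qquad(\gamma-1)^q=\gamma^q-1=0.\tag{2}$$
Hence $\delta_{ij}^{\lceil q/2\rceil}=0$. Since $N$ is a direct summand of $O$, the map $\iota$ kills $N\cap abc\,\mathfrak p^{[q]}$. This produces two elements.

**A vanishing element.** Put $l=\lceil(q+1)/3\rceil$ and
$$\alpha=\kappa^M(\delta_{12}\delta_{13}\delta_{23})^l.$$
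We regard $\alpha$ as a polynomial in symbols $\sigma_1(y),\sigma_2(y)$ with $y\in\mathbb Z[H]$. By Lemma 6.1(1), $(abc)^{2l}\in abc\,\mathfrak p^{[q]}$. By Lemma 6.2, $\alpha=0$ in $C_q$.

**An invariant.** Choose $\pi\in\{abc,a^2bc,ab^2c,abc^2\}$ with $\pi s^\ell\in N$; this is possible because $s$ has even total degree. The element $\iota(\pi s^\ell)$ is $\mathrm{SL}_2$-invariant, hence $\mathrm{GL}_2$-invariant because scalars act trivially. Multiplication by $\kappa^M$ is an equivariant map $C_q/\mathfrak b\to C_q$. We obtain
$$\beta=\kappa^M\iota(\pi s^\ell)\in C_q^{\mathrm{GL}_2}.$$

**A test point.** Let $\mathfrak a=(a^{q-1},b^{q-1},c^{q-1})\subset A_0$. Modulo $\mathfrak a$, assign
$$u_i\mapsto1+v_iv_i^\perp,\qquad g_i\mapsto1+v_iv_{i+1}^\perp.\tag{3}$$
Then $u_i'\mapsto1+\lambda_in_i$, where $\lambda_i=1-\det(v_i,v_{i+1})$. So the relations of $H$ hold. The first identity in (2) shows that $(u_iu_j)^q-1$ is divisible by $\det(v_i,v_j)^{2\lfloor q/2\rfloor}$, so the relations of $H_q$ hold too. All these relations hold already in $M_2(O)^{\mathrm{SL}_2}\otimes_{A_0}A_0/\mathfrak a$.

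Since $\det[n_i,n_j]=-\det(v_i,v_j)^4$, the value of $\kappa$ is the reduction of
$$\kappa_0=-\prod_i(\lambda_i^2-1)^2\det(v_i,v_{i+1})^{12}.$$
This is a nonzero element of $A_0$, independent of $q$. Now fix $q$ so large that
$$\kappa_0^M(abc)^{2l}\notin\mathfrak a,\qquad\kappa_0^M\pi s^\ell\notin A_0+\mathfrak aO.\tag{4}$$
The first condition holds for large $q$ because $2l\le2q/3+2$. If the second failed, multiplication by $abc$ and Lemma 6.1(2) would give $abc\,\kappa_0^M\pi\in(a,b,c)^\ell A_0$. This is impossible for large $\ell$.

### 6.3. Arbitrary $\bar\rho$

Let $\mathcal G=\Gamma*(H_q\times\langle h\rangle)$, with $h$ of infinite order. Let $Y=\mathrm{Det}(W[\mathcal G])$ in dimension $d$, and let $B$ be the coordinate ring of $\operatorname{Hom}(\mathcal G,\mathrm{GL}_d)$.

**Transferring $\alpha$ and $\beta$.** Let $Y'$ be the universal $Y$-algebra over which the characteristic polynomial of $h$ factors as $\phi_1\phi_2$, with $\phi_1,\phi_2$ monic of degrees $2$ and $d-2$. It is finite free over $Y$. Put $B'=B\otimes_YY'$, and let $\vartheta$ be the resultant of $\phi_1$ and $\phi_2$.

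Over $Y'[1/\vartheta]$, choose a polynomial $\varepsilon$ with $\varepsilon\equiv1\pmod{\phi_1}$ and $\varepsilon\equiv0\pmod{\phi_2}$. Over $B'[1/\vartheta]$, the matrix $\varepsilon(h)$ is a rank two projector commuting with $H_q$. Its image is a locally free rank two representation of $H_q$.

Replacing each $\sigma_n(y)$ in $\alpha$ by $\sigma_n(\varepsilon(h)y)$ gives an element of $Y'[1/\vartheta]$ that vanishes in $B'[1/\vartheta]$. Evaluating the invariant $\beta$ on the rank two representation gives an invariant element of $B'[1/\vartheta]$.

Kernels and invariants commute with flat base change. After multiplying by a common power $\vartheta^{M'}$, the two elements are therefore represented by
$$\alpha'=\sum_j\alpha_j\zeta_j,\qquad\beta'=\sum_j\beta_j\zeta_j,$$
where $(\zeta_j)$ is a $Y$-basis of $Y'$, $\alpha_j\in\ker(Y\to B)$ and $\beta_j\in B^{\mathrm{GL}_d}$.

**The determinant.** Say $m_1\ge2$, and write $k^d=(k^2\otimes\rho_1)\oplus V'$. Let $\mathrm{SL}_2$ act on the factor $k^2$; this action commutes with $\Gamma$. Let $e$ be the rank two projector $1\otimes E_{11}$.

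The graded algebra $\mathcal T=M_d(O)^{\mathrm{SL}_2}$ is a finite $A_0$-module, by finite generation of covariants. Characteristic polynomials of its elements have coefficients in $A_0$. By (D1) and (D2), it carries an $A_0$-valued determinant.

Put $\bar A=A_0/\mathfrak a$, and define
$$\tau:\mathcal G\to(\mathcal T\otimes_{A_0}\bar A[[t]])^\times$$
as follows:

* $\Gamma$ acts by $\bar\rho$;
* $H_q$ acts by (3) on the image of $e$, and trivially on its kernel;
* $h\mapsto1+t(1-e)$.

This gives a determinant of $\mathcal G$ over $\bar A[[t]]$, and a compatible representation over $(O/\mathfrak aO)[[t]]$. Extend both to $Y'$ by taking $\phi_1$ and $\phi_2$ with all roots equal to $1$ and $1+t$ respectively. Then $\vartheta\mapsto t^{2(d-2)}$, and $\varepsilon(h)\mapsto e$ after inverting $t$.

Put $L=2(d-2)M'$. Since $t$ is a nonzerodivisor in both power series rings,
$$\alpha'\mapsto t^L\kappa_0^M(abc)^{2l},\qquad\beta'\mapsto t^L\kappa_0^M\pi s^\ell.$$
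Set $A=\bar A[t]/t^{L+1}$ and $A^+=(O/\mathfrak aO)[t]/t^{L+1}$. By (4), some $\alpha_j$ has nonzero value in $A$. Likewise some $\beta_{j'}$ has value in $A^+$ outside the image of $A$.

**The finite group.** Let $G$ be the image of $\mathcal G$ in the finite group $\Gamma\times(\mathcal T\otimes_{A_0}A)^\times$, where the first component kills $H_q$ and $h$. The degree zero part of $\tau$ is $\bar\rho$. So the kernel of $G\to\Gamma$ lies in $1+(\text{a nilpotent ideal})$, and it is a $p$-group. The determinant $D_A$ over $A$ deforms $D$. Both $D_A$ and the representation over $A^+$ factor through $G$.

The image of $\alpha_j$ in $R_D$ vanishes on every representation of $G$. It is nonzero in $R_D/p$, because its value at $D_A$ is nonzero. Hence $\psi$ and $\bar\psi$ are not injective, and $D_A$ is not induced by a representation over any ring containing $A$.

The element $\beta_{j'}$ defines an element of the targets of $\psi$ and $\bar\psi$. Its value on the representation over $A^+$ lies outside the image of $A$, whereas every element of $R_D$ has its value in that image. Hence neither map is surjective. This proves Theorem D. ∎
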